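\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{myclaim}{Claim}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}
\title{All distance sums in Helly graphs, and centers and diameters beyond Helly number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is $k$-Helly if every family of balls with empty intersection contains at most $k$ balls with empty intersection. The Helly graphs are the case $k=2$, and it is known that all their eccentricities can be computed in $\cO(m\sqrt n)$ time. We study how much more the Helly property gives. First, we show that it allows one to count. In a Helly graph, the total distances of all vertices, the Wiener index, and the sizes of all balls of a given radius can be computed deterministically in $\tO(m^{7/4})$ time. No subquadratic algorithm was known for these problems. Ours rests on a new Euler-type formula with only $\cO(m)$ terms. Second, for every $k$, we compute the radius of a $k$-Helly graph in randomized $\tO(km)$ time, improving on $\tO(m\sqrt{kn})$, and we find a central vertex in expected $\tO(m\sqrt{kn})$ time, which solves an open problem of Ducoffe. Third, we show that the diameter, the whole center and the Wiener index behave differently. A truly subquadratic algorithm for one of them on $4$-Helly graphs would give one for {\sc Orthogonal Vectors}. On $3$-Helly graphs with $m$ edges, each is at least as hard as detecting a $4$-clique among $\Theta(\sqrt m)$ vertices.
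\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a connected, undirected and unweighted graph with $n\ge2$ vertices and $m$ edges, and let $d$ be its shortest-path distance. There are two classical ways to rate the position of a vertex $v$. One is its eccentricity $e(v)=\max_u d(u,v)$. The extreme values of this function are the radius $rad(G)$ and the diameter $diam(G)$; its minimizers are the central vertices, and they form the center $C(G)$. The other is the total distance $TD(v)=\sum_u d(u,v)$, whose inverse is the closeness centrality of $v$. The minimizers of $TD$ are the medians, and $W(G)=\frac12\sum_v TD(v)$ is the Wiener index. One breadth-first search (BFS) per vertex gives all these quantities in $\cO(nm)$ time. An algorithm is \emph{truly subquadratic} if it runs in $\cO(m^{2-\varepsilon})$ time for some $\varepsilon>0$. On general graphs, such an algorithm for the diameter or the radius would give a faster algorithm for {\sc Orthogonal Vectors} or {\sc Hitting Set}, respectively~\cite{AVW16,RoV13}.

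This has led to a search for the geometric properties which make distance problems easier. Both the eccentricities and the Wiener index can be computed in truly subquadratic time on planar graphs~\cite{Cab19}, on minor-free graphs~\cite{DHV22,LeW24}, and on median graphs~\cite{BCCV22,BDH25}. Subquadratic algorithms for the diameter are also known when the balls have bounded VC-dimension~\cite{CCG25,DHV22}.

The property considered here is the Helly number of the family of balls. For $k\ge2$, a graph is \emph{$k$-Helly} if every family of balls with empty intersection has a subfamily of at most $k$ balls with empty intersection. Every graph is $n$-Helly. At the other end are the \emph{Helly graphs} ($k=2$), one of the main classes of Metric Graph Theory~\cite{BaC08}. Since they contain all graphs as isometric subgraphs, they exclude no minor and their balls have unbounded VC-dimension. Dragan and Ducoffe~\cite{DrDu21} computed the radius and the diameter of a Helly graph in randomized $\tO(m\sqrt n)$ time, and Ducoffe~\cite{Duc23} found a central vertex and the medians within the same bound. Dragan, Ducoffe and Guarnera~\cite{DDG21} then computed all eccentricities deterministically in $\cO(m\sqrt n)$ time, and in linear time if the hyperbolicity is bounded. See~\cite{CCDDV25,Duc21} for related classes.

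These papers leave two large gaps. The first is that their algorithms optimize but do not count. For instance, the medians are found by local search, which evaluates $TD$ on only a part of the graph. To our knowledge, no subquadratic algorithm has been given for the Wiener index of a Helly graph. The second gap concerns $k\ge3$. Helly graphs were proposed in~\cite{DrDu21} as a first step towards weaker Helly-type hypotheses. For $k$-Helly graphs, the one result that we know of is Ducoffe's randomized $\tO(m\sqrt{kn})$-time algorithm for the value of the radius~\cite{Duc23}. It does not produce a central vertex. Ducoffe asked whether one can be found in truly subquadratic time for each fixed $k\ge3$.

\paragraph*{\bf Our Contribution.}
Our first main result is a deterministic algorithm which computes $TD(v)$ for \emph{all} vertices of a Helly graph in $\tO(m^{7/4})$ time (Theorem~\ref{th:sums}). It accepts vertex weights, so it multiplies the distance matrix by a given vector. It also computes the sizes of all balls of a given radius. For bounded degeneracy, the time is $\tO(n^{3/2})$.

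Our second main result concerns arbitrary $k$. We compute the radius in $\tO(km)$ time (Theorem~\ref{th:radius}). The factor $k$ cannot be replaced by $k^{1-\varepsilon}$ without improving the $\cO(nm)$ bound for all graphs. We then answer Ducoffe's question by finding a central vertex in expected $\tO(m\sqrt{kn})$ time (Theorem~\ref{th:central}). This last algorithm is never wrong and does not need to know $k$.

Our third result shows that the other problems do not follow suit (Theorem~\ref{th:hard}). The diameter, the center and the Wiener index are as hard as $4$-clique detection when $k=3$, and as hard as {\sc Orthogonal Vectors} when $k=4$, even if the hyperbolicity is at most $2$. This is an obstacle to extending either algorithm of~\cite{DDG21} past Helly number two. The Exponential Time Hypothesis, and with it its strong form, was recently reported to be false (see~\cite{Fis26} for an account). We use neither of them, and we state Theorem~\ref{th:hard} as a pair of unconditional reductions. The table summarizes the results; the entries without a reference are proved here.

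\begin{center}
\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|c|c|c}
 & $k=2$ & $k=3$ & $k\ge4$\\\hline
radius & \multicolumn{3}{c}{$\tO(km)$}\\\hline
one central vertex & $\cO(m\sqrt n)$~\cite{DDG21} & \multicolumn{2}{c}{$\tO(m\sqrt{kn})$}\\\hline
diameter, center, eccentricities & $\cO(m\sqrt n)$~\cite{DDG21} & $4$-clique-hard & {\sc Orthogonal Vectors}-hard\\\hline
Wiener index, total distances & $\tO(m^{7/4})$ & $4$-clique-hard & {\sc Orthogonal Vectors}-hard
\end{tabular}
\end{center}

\noindent
We do not settle whether algebraic methods can give the diameter of $3$-Helly graphs in truly subquadratic time, nor whether a central vertex can be found in near-linear time for every fixed $k$.

The counting algorithm rests on a new structural property. We express the nonemptiness of an intersection of balls as a linear form, supported on cliques of total size $\cO(m)$ (Theorem~\ref{th:euler}). Increasing the radius of a ball then becomes a linear map, which can be applied to the sum of all balls at once.

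Several ingredients come from earlier work. The use of Euler characteristics to shorten inclusion--exclusion is in the spirit of Naiman and Wynn~\cite{NaW97}, and the cancellation in Claim~\ref{cl:cancel} is a counting version of Barmak's star-cluster argument~\cite{Bar13}. We use a low-diameter decomposition~\cite{Awe85} to limit the range of relevant radii, as Chan et al.~\cite{CCG25} do. The radius algorithm is a sampled greedy set cover. It is related to Clarkson's algorithm~\cite{Cla95} and to Amenta's work on Helly-type theorems~\cite{Ame94}, whose relevance was noted in~\cite{Duc23}. The truncated searches of Lemma~\ref{lem:extract} adapt the clusters of Thorup and Zwick~\cite{ThZ05}.

\paragraph*{\bf Notations.}
We write $N^r[v]=\{u: d(u,v)\le r\}$ for a ball, $N[v]=N^1[v]$, and $N[S]=\bigcup_{v\in S}N[v]$. The \emph{volume} $vol(S)$ is the sum of the degrees in $G$ of the vertices of $S$. For a weight function $w$ on $V$, let $w(S)=\sum_{v\in S}w(v)$ and $TD_w(v)=\sum_u w(u)d(u,v)$. The \emph{degeneracy} $\alpha$ of $G$ is the least integer such that, in some ordering of $V$, each vertex has at most $\alpha$ later neighbors. Such an ordering can be found in linear time, $\alpha\le\sqrt{2m}$, and every clique has at most $\alpha+1$ vertices. A graph is \emph{$\delta$-hyperbolic} if, for any four vertices, the two largest of the three sums obtained by pairing them up and adding the two distances are within $2\delta$ of each other. The symbol $\one(\cdot)$ is $1$ or $0$ according to the truth of its argument, and $\tO$ hides polylogarithmic factors. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-\lambda}$, for any prescribed constant $\lambda$. Machine words have $\cO(\log n)$ bits.

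\section{An Euler-type formula for Helly graphs}\label{sec:euler}
In a tree, the number of vertices of a subtree minus its number of edges is $1$ if the subtree is nonempty and $0$ otherwise. Here we obtain a formula of the same kind in Helly graphs. An alternating count of all cliques would be of no use, since there may be exponentially many. We show that the cliques generated by one vertex or one edge are enough.

In this section, $G$ is a Helly graph. A set of vertices is \emph{closed} if it is an intersection of balls of positive radii. By the Helly property, nonempty closed sets which pairwise intersect have a common vertex. A \emph{pair} is a set consisting of one vertex or of two adjacent vertices. For $K\subseteq V$, put $\Gamma(K)=\bigcap_{u\in K}N[u]$. The \emph{hull} of a pair $p$ is
$$\hull p=\Gamma(\Gamma(p)).$$
We write $\hull{u,v}$ for the hull of $\{u,v\}$, where $u=v$ is allowed.

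\begin{lemma}\label{lem:hull}
Let $p$ be a pair.
\begin{itemize}
\item[(1)] For $b\in V$ and $r\ge0$, we have $p\subseteq N^{r+1}[b]$ if and only if $\Gamma(p)\cap N^r[b]\ne\emptyset$.
\item[(2)] The hull $\hull p$ is a clique, and it is the smallest closed set containing $p$.
\end{itemize}
\end{lemma}
\begin{proof}
The balls $N^r[b]$ and $N[u]$, $u\in p$, pairwise intersect exactly when $p\subseteq N^{r+1}[b]$. This gives (1). The set $\hull p$ is closed and contains $p$. From $p\subseteq\Gamma(p)$ we get $\hull p\subseteq\Gamma(p)$, and so $\hull p$ is a clique. If a ball $N^{r+1}[b]$ contains $p$, choose $z\in\Gamma(p)\cap N^r[b]$. Then $\hull p\subseteq N[z]\subseteq N^{r+1}[b]$.
\qed\end{proof}

Let $\cH$ be the set of all hulls, each taken once, and let $\cH_u=\{\hull{u,z}:z\in N[u]\}$. A hull $Q$ is \emph{essential} if $Q\in\cH_u$ for every $u\in Q$. Define integers $c(Q)$, by induction on $|Q|$, through the equations
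\begin{equation}\label{eq:c}
\sum_{Q'\in\cH,\ Q'\subseteq Q}c(Q')=1\qquad(Q\in\cH).
\end{equation}
For example, away from the border of a king's grid, the hulls are the vertices, the horizontal and vertical edges, and the unit squares. Their coefficients are $1$, $-1$ and $1$.

\begin{theorem}\label{th:euler}
The following statements hold in every Helly graph.
\begin{itemize}
\item[(1)] If $Z$ is a closed set whose vertices are pairwise at distance at most $2$, then
$$\sum_{Q\in\cH,\ Q\subseteq Z}c(Q)=\one(Z\ne\emptyset).$$
\item[(2)] If a hull $Q$ is not essential, then $c(Q)=0$.
\item[(3)] The sizes of the essential hulls add up to at most $n+2m$.
\end{itemize}
\end{theorem}
\begin{proof}
We prove (1) by induction on $|Z|$, using the following claim.

\begin{myclaim}\label{cl:cancel}
Let $Z$ be closed, and suppose that (1) holds for all smaller sets. If a vertex $o$ satisfies $o\in Z\subseteq N[o]$ and $Z\notin\cH_o$, then the coefficients of the hulls properly contained in $Z$ add up to $1$.
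\end{myclaim}

Let $\mathcal Q$ be the family of these hulls. By Lemma~\ref{lem:hull}(2) and the choice of $o$, it contains $\hull{o,z}$ for every $z\in Z$. For each $Q\in\mathcal Q$, the sum of $(-1)^{|\sigma|+1}$ over the nonempty subfamilies $\sigma\subseteq\mathcal Q$ with $Q\subseteq\bigcap\sigma$ equals $1$. Moreover, $\bigcap\sigma$ is a closed clique which is smaller than $Z$, so (1) applies to it. Hence,
$$\sum_{Q\in\mathcal Q}c(Q)=\sum_{\sigma\ne\emptyset}(-1)^{|\sigma|+1}\sum_{Q\in\cH,\ Q\subseteq\bigcap\sigma}c(Q)=\sum_{\sigma\ne\emptyset}(-1)^{|\sigma|+1}\,\one\Big(\bigcap\sigma\ne\emptyset\Big).$$
Call a subfamily of $\mathcal Q$ \emph{good} if its members pairwise intersect; the empty subfamily is good. By the Helly property, the last sum equals $1-\sum_{\sigma\text{ good}}(-1)^{|\sigma|}$.

Group the good subfamilies $\sigma$ according to the subfamily $\tau$ of their members which avoid $o$. For a fixed $\tau$, let $\mathcal Q_\tau$ consist of the members of $\mathcal Q$ that contain $o$ and meet every member of $\tau$. The group of $\tau$ consists of the families $\tau\cup\eta$, where $\eta$ is an arbitrary subfamily of $\mathcal Q_\tau$. Now take $z\in\bigcap\tau$, or $z=o$ if $\tau$ is empty. Then $\hull{o,z}\in\mathcal Q_\tau$. So $\mathcal Q_\tau$ is nonempty, and the signs within the group add up to zero. This proves the claim.

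Statement (1) is clear if $Z$ is empty, and it is~\eqref{eq:c} if $Z$ is a hull. In the remaining case, the closed sets $Z$ and $N[z]$, $z\in Z$, pairwise intersect. Any common vertex $o$ satisfies the hypotheses of the claim, which gives (1).

If $Q$ is not essential, then $Q\notin\cH_o$ for some $o\in Q$. Since $Q$ is a clique, the claim applies with $Z=Q$. Comparing its conclusion with~\eqref{eq:c} gives (2). Finally, the sum in (3) is at most $\sum_u|\cH_u|\le n+2m$.
\qed\end{proof}

For a function $F:\cH\to\mathbb Z$ and a closed set $S$, define
\begin{equation}\label{eq:mu}
\mu_F(S)=\sum_{Q\in\cH,\ Q\subseteq S}c(Q)F(Q).
\end{equation}
For a closed set $B$, let $\chi_B(Q)=\one(Q\subseteq B)$. If $S\subseteq N[u]$ for some vertex $u$, then Theorem~\ref{th:euler}(1), applied to $S\cap B$, gives
\begin{equation}\label{eq:hit}
\mu_{\chi_B}(S)=\one(S\cap B\ne\emptyset).
\end{equation}
Together with Lemma~\ref{lem:hull}(1), this shows that the growth of a ball is linear, with coefficients which depend on neither its center nor its radius.

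\begin{corollary}\label{cor:grow}
For every pair $p$, every vertex $b$ and every $r\ge1$,
$$\one(p\subseteq N^{r+1}[b])=\sum_{Q\in\cH,\ Q\subseteq\Gamma(p)}c(Q)\,\one(Q\subseteq N^r[b]).$$
\end{corollary}

Evaluating these sums term by term, for all pairs $p$, may take quadratic time. The next lemma replaces a sum over the pairs of a set by a sum over its vertices.

\begin{lemma}\label{lem:root}
Let $F:\cH\to\mathbb Z$ and $u\in V$. Let $y_u:\cH_u\to\mathbb Z$ be the unique function such that
\begin{equation}\label{eq:root}
\mu_F(S)=\sum_{Q\in\cH_u,\ Q\subseteq S}y_u(Q)
\end{equation}
for all $S\in\cH_u$. Then~\eqref{eq:root} holds for every closed set $S$ with $u\in S\subseteq N[u]$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the family of these closed sets, and note that $\cH_u\subseteq\mathcal S$. The equations defining $y_u$ are unitriangular, so $y_u$ exists, is unique, and depends linearly on $F$. The functions $\chi_B$, $B\in\cH$, are also unitriangular and form a basis of $\mathbb Z^{\cH}$. We may therefore assume that $F=\chi_B$.

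If no member of $\mathcal S$ meets $B$, then both sides of~\eqref{eq:root} vanish, by~\eqref{eq:hit}. Otherwise, consider $B$ and all members of $\mathcal S$ which meet $B$. These sets pairwise intersect, because the latter all contain $u$. They have a common vertex $g\in B\cap N[u]$. For every $S\in\mathcal S$ we get
$$\mu_F(S)=\one(S\cap B\ne\emptyset)=\one(g\in S)=\one(\hull{u,g}\subseteq S).$$
Thus $y_u$ is $1$ on $\hull{u,g}$ and $0$ elsewhere, and~\eqref{eq:root} holds on all of $\mathcal S$.
\qed\end{proof}

\section{All distance sums in Helly graphs}\label{sec:sums}
We now turn the results of Section~\ref{sec:euler} into an algorithm.

\begin{theorem}\label{th:sums}
Let $G$ be a Helly graph with $m$ edges and degeneracy $\alpha$, let $w$ assign nonnegative integers of $\cO(\log n)$ bits to its vertices, and let $r\ge1$. The numbers $TD_w(v)$ and $w(N^r[v])$ can be computed for all $v\in V$, deterministically, in total time $\tO(m\sqrt{\alpha m})\subseteq\tO(m^{7/4})$. The same bound holds for the Wiener index.
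\end{theorem}

We do not bound the coefficients $c(Q)$. Instead, all computations with coefficients and weights are done modulo $n\cdot w(V)+1$. They use only additions, subtractions and multiplications, and the numbers $TD_w(v)$ and $w(N^r[v])$ are smaller than this modulus. So the results are exact.

The following lemma is proved in Subsection~\ref{sec:step}.

\begin{lemma}\label{lem:step}
The sets $\Gamma(p)$ and $\hull p$, over all pairs $p$, have total size $\cO(\alpha m)$. They can be computed in $\tO(\alpha^{1.38}m)$ time. After that, given any $F:\cH\to\mathbb Z$, one can compute $\mu_F(\Gamma(p))$ for all pairs $p$ in $\tO(\alpha m)$ time.
\end{lemma}

With Corollary~\ref{cor:grow}, this lets us increase the radii of all balls by one in $\tO(\alpha m)$ time. That is too slow if the diameter is large. We therefore cut the graph into clusters of small radius, by the usual ball-growing method~\cite{Awe85}.

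\begin{lemma}\label{lem:ldd}
Let $1\le\Delta\le m$ be an integer and $R=2\lceil\Delta\log_2(2m)\rceil+2$. In $\cO(m^2/\Delta)$ time, one can partition $V$ into sets $\Sigma,P_1,\dots,P_q$ and choose vertices $s_i\in P_i$ so that:
\begin{itemize}
\item[(1)] $vol(\Sigma)\le2m/\Delta$ and $q\le 2m/\Delta$;
\item[(2)] the sets $N[P_i]$ are pairwise disjoint;
\item[(3)] $d(s_i,v)<R$ for all $v\in N[P_i]$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $U=V$. While $U\ne\emptyset$, pick $s\in U$, run a BFS from $s$ in $G$, and put $U_j=U\cap N^{2j}[s]$. Take the least $j\ge0$ with $vol(U_{j+1})\le(1+1/\Delta)\,vol(U_j)$. Make $U_j$ a new cluster with chosen vertex $s$, add $U_{j+1}\setminus U_j$ to $\Sigma$, and remove $U_{j+1}$ from $U$.

We have $(1+1/\Delta)^j\le2m$, so $j\le\Delta\log_2(2m)$, which gives (3). All later clusters are at distance at least $3$ from $U_j$, which gives (2). Also, $vol(\Sigma)\le\sum_i vol(P_i)/\Delta\le 2m/\Delta$. If $q\ge2$, then each $N[P_i]$ contains a vertex of $\Sigma$ because $G$ is connected, and so $q\le|\Sigma|$. This gives (1). The running time is $\cO(qm)$.
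\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:sums}, assuming Lemma~\ref{lem:step}]
Apply Lemma~\ref{lem:ldd} with $\Delta=\lceil\sqrt{m/\alpha}\rceil$. A BFS from each vertex of $\Sigma$ and from each $s_i$ gives the answers for these vertices, in $\cO(m^2/\Delta)$ time. It remains to treat the other vertices of the clusters.

Suppose that for each $i$ we are given a function $\phi_i:V\to\mathbb Z$ with $|\phi_i(b)-d(s_i,b)|\le R$ for all $b$. For an integer $t$ and a nonempty set $K\subseteq N[P_i]$, let
$$F_t(K)=w\big(\{b\in V:\ \phi_i(b)+t\ge1\text{ and }K\subseteq N^{\phi_i(b)+t}[b]\}\big).$$
The index $i$ is determined by $K$, by Lemma~\ref{lem:ldd}(2). If $K$ lies in none of the sets $N[P_i]$, put $F_t(K)=0$.

\begin{myclaim}\label{cl:window}
The values $F_t(p)$, for all pairs $p$ and all $|t|\le2R$, can be computed in $\tO(m^2/\Delta+\Delta\alpha m)$ time.
\end{myclaim}

First consider a pair $p\subseteq N[P_i]$ which meets $\Sigma$. There are $\cO(m/\Delta)$ such pairs in all. A vertex $b$ is counted in $F_t(p)$ exactly when
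$$t\ge\max\{1,\max_{u\in p}d(u,b)\}-\phi_i(b).$$
So a BFS from each vertex of $p$, followed by prefix sums, gives all the values $F_t(p)$ in $\cO(m+R)$ time.

Every other pair $p\subseteq N[P_i]$ lies in $P_i$. We treat these pairs by induction on $t$. Initially $F_{-2R}(p)=0$, because $\phi_i(b)-2R\le d(s_i,b)-R<d(u,b)$ for $u\in p$. Suppose that $F_t$ is known on all pairs. Then it is known on $\cH$: if $\hull{p'}\subseteq N[P_i]$, then $F_t(\hull{p'})=F_t(p')$ by Lemma~\ref{lem:hull}(2), and $F_t$ vanishes on the hulls contained in no $N[P_i]$. For a pair $p\subseteq P_i$ we have $\Gamma(p)\subseteq N[P_i]$, and
$$F_{t+1}(p)=\mu_{F_t}(\Gamma(p))+w\big(\{b\in\Gamma(p):\phi_i(b)+t=0\}\big).$$
Indeed, the first term accounts for the vertices $b$ with $\phi_i(b)+t\ge1$. It is obtained by multiplying the identity of Corollary~\ref{cor:grow}, for the radius $\phi_i(b)+t$, by $w(b)$ and summing. The second term accounts for the vertices $b$ whose new radius is $1$, since $p\subseteq N[b]$ means that $b\in\Gamma(p)$. One application of Lemma~\ref{lem:step} evaluates the first term for all pairs in all clusters. A scan of the sets $\Gamma(p)$ evaluates the second. Each of the $4R$ steps thus takes $\tO(\alpha m)$ time, which proves the claim.

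\smallskip
\noindent\underline{Total distances.} Take $\phi_i(b)=d(s_i,b)$, and let $v\in P_i$. A vertex $b$ is counted in $F_t(\{v\})$ exactly when $t\ge t_b$, where $t_b=\max\{1,d(v,b)\}-d(s_i,b)$. Since $|t_b|\le R$,
$$\sum_{t=-R}^{R}F_t(\{v\})=\sum_b w(b)(R+1-t_b)=(R+1)w(V)-TD_w(v)-w(v)+TD_w(s_i).$$
All the terms other than $TD_w(v)$ are known.

\smallskip
\noindent\underline{Weights of balls.} Let $\phi_i(b)$ be the point closest to $r$ in the interval $[d(s_i,b)-R,\ d(s_i,b)+R]$. Then $\phi_i(b)\ge1$. For $v\in P_i$, the distance $d(v,b)$ lies strictly inside this interval. So $d(v,b)\le\phi_i(b)$ if and only if $d(v,b)\le r$, and $w(N^r[v])=F_0(\{v\})$.

\smallskip
The total time is $\tO(\alpha^{1.38}m+m^2/\Delta+\Delta\alpha m)$. As $\alpha\le\sqrt{2m}$, this is $\tO(m\sqrt{\alpha m})$.
\qed\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}

\noindent\underline{Computing the hulls.}
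Fix a degeneracy ordering, and let $N^+[u]$ consist of $u$ and its later neighbors. Let $A_u$ be the matrix with rows $v\in N^+[u]$, columns $z\in N[u]$, and entries $\one(z\in N[v])$. These matrices have $\cO(\alpha m)$ entries in total, and each entry is found by a binary search in an adjacency list. Row $v$ of $A_u$ describes $\Gamma(\{u,v\})$, and every pair arises in this way. Since $\hull p\subseteq\Gamma(p)$, this proves the bound on the total size.

The entry $(v,v')$ of $A_uA_u^{\top}$ is $|\Gamma(\{u,v,v'\})|$. Put $\nu=|N^+[u]|\le\alpha+1$. Cutting $A_u$ into square blocks reduces this product to at most $2|N[u]|/\nu$ products of $\nu\times\nu$ matrices, each of which takes $\tO(\nu^{2.38})$ time~\cite{CoW90}. So in $\tO(\alpha^{1.38}m)$ time we know $|\Gamma(K)|$ for every nonempty clique $K$ with at most three vertices. This gives all the hulls, because
$$\hull p=\{z\in\Gamma(p):\ |\Gamma(p\cup\{z\})|=|\Gamma(p)|\}.$$
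We identify equal hulls by sorting, and store with each pair the name of its hull. For each hull $Q$ we list the vertices $u$ with $Q\in\cH_u$. If $Q$ is not essential, we also record a vertex $o(Q)\in Q$ which is missing from this list.

\smallskip
\noindent\underline{Computing the coefficients.}
By Theorem~\ref{th:euler}(2), only the essential hulls matter. We process them by nondecreasing size, using~\eqref{eq:c}. The hulls contained in $Q$ are those of the pairs in $Q$, so they can be listed without repetition in $\tO(|Q|^2)$ time. By Theorem~\ref{th:euler}(3),
\begin{equation}\label{eq:squares}
\sum_{Q\text{ essential}}|Q|^2\le(\alpha+1)(n+2m).
\end{equation}

\smallskip
\noindent\underline{Evaluating $\mu_F$.}
Let $S$ be closed, with $u\in S\subseteq N[u]$. The members of $\cH_u$ contained in $S$ are the hulls $\hull{u,z}$ with $z\in S$. So the terms of~\eqref{eq:root} can be listed without repetition in $\tO(|S|)$ time. We process all hulls $Q$ by nondecreasing size, as follows.
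\begin{itemize}
\item If $Q$ is essential, we compute $\mu_F(Q)$ from~\eqref{eq:mu}. By~\eqref{eq:squares}, this takes $\tO(\alpha m)$ time in total.
\item Otherwise, we compute $\mu_F(Q)$ from~\eqref{eq:root} with $u=o(Q)$, as Lemma~\ref{lem:root} allows. Since $Q\notin\cH_u$, only values of $y_u$ on strictly smaller hulls are needed. This takes $\tO(\alpha)$ time for each of at most $n+m$ hulls.
\item In both cases, for each $u$ with $Q\in\cH_u$, we then solve~\eqref{eq:root} with $S=Q$ for its one unknown term $y_u(Q)$. This takes $\tO(\alpha)$ time for each of at most $n+2m$ choices of $u$ and $Q$.
\end{itemize}
Now all the functions $y_u$ are known. For each pair $p$, choose $u\in p$. Since $u\in\Gamma(p)\subseteq N[u]$, Lemma~\ref{lem:root} gives $\mu_F(\Gamma(p))$ in $\tO(|\Gamma(p)|)$ time. The total is again $\tO(\alpha m)$, and Lemma~\ref{lem:step} is proved.

\section{Radius and a central vertex in graphs with small Helly number}\label{sec:center}
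From now on the Helly number is arbitrary, and we assume without loss of generality that $k\le n$. For a function $f:V\to\{0,\dots,n\}$, let
$$Z(f)=\bigcap_{v\in V}N^{f(v)}[v].$$
For a constant function $r$, the set $Z(r)$ consists of the vertices of eccentricity at most $r$. We first decide whether $Z(f)$ is empty, without trying to find a vertex in it.

\begin{lemma}\label{lem:test}
There is a randomized algorithm which, given $G$, $k$ and $f$, answers ``empty'' or ``nonempty'' in $\cO(km\log^2n)$ time. If it answers ``empty'', then $Z(f)=\emptyset$. If $G$ is $k$-Helly and $Z(f)=\emptyset$, then w.h.p.\ it answers ``empty''.
\end{lemma}
\begin{proof}
Say that $v$ \emph{excludes} $x$ if $d(v,x)>f(v)$. We maintain a set $X\supseteq Z(f)$, initially $V$, and perform $\lceil\log_{4/3}n\rceil+1$ rounds of the following form.
\begin{itemize}
\item Draw $\ell=\Theta(k\log n)$ independent uniform samples from $X$, and run a BFS from each.
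\item Choose $k$ vertices of $G$ one after the other, each excluding as many of the not yet excluded samples as possible.
\item Run a BFS from each chosen vertex, and delete from $X$ all the vertices it excludes. If $X$ becomes empty, answer ``empty''.
\end{itemize}
If $X$ survives all rounds, answer ``nonempty''. By keeping for each vertex the number of remaining samples it excludes, we make the greedy choices in $\cO(\ell n)$ time. So a round takes $\cO(km\log n)$ time. The answer ``empty'' is clearly always right.

Suppose that $G$ is $k$-Helly and $Z(f)=\emptyset$. Then some $k$ vertices together exclude all of $V$. Hence each greedy choice excludes at least a fraction $1/k$ of the remaining samples. As $(1-1/k)^k<1/2$, the chosen vertices exclude at least half of the samples. On the other hand, fix a $k$-tuple of vertices which excludes less than a quarter of $X$. By Hoeffding's inequality, it excludes at least half of the samples with probability at most $\exp(-\ell/8)$. There are at most $n^k$ such tuples, so for a suitable $\ell$ w.h.p.\ none of them is chosen. Thus w.h.p.\ every round deletes at least a quarter of $X$, and $X$ becomes empty.
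\qed\end{proof}

A binary search for the least $r$ with $Z(r)\ne\emptyset$ now gives the radius.

\begin{theorem}\label{th:radius}
Given $k$ and a $k$-Helly graph $G$, one can compute $rad(G)$ w.h.p.\ in $\cO(km\log^3n)$ time.
\end{theorem}

The set $X$ left by this test may contain many vertices which are not central. To find a central vertex, we shrink every ball until it contains roughly $s$ of the remaining candidates. If the shrunken balls still intersect, then their intersection is cheap to compute. If they do not, then the test identifies one of them whose candidates can all be discarded. The next two lemmas hold in every graph. The first one chooses the new radii.

\begin{lemma}\label{lem:rho}
Given $X\subseteq V$ and an integer $s\ge1$, one can compute in $\cO(m\log n)$ time a function $\rho:V\to\mathbb N\cup\{\infty\}$ such that w.h.p., for all $v\in V$ and $0\le r\le n$,
$$r<\rho(v)\ \Rightarrow\ |N^r[v]\cap X|<2s,\qquad r\ge\rho(v)\ \Rightarrow\ |N^r[v]\cap X|>s/4.$$
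\end{lemma}
\begin{proof}
Take an odd number $\ell=\Theta(\log n)$ of independent random sets $S_1,\dots,S_\ell$, each containing every vertex of $X$ independently with probability $1/s$. One BFS per set gives all the distances $d(v,S_i)$, where $d(v,\emptyset)=\infty$. Let $\rho(v)$ be the median of these $\ell$ values. Then $\rho(v)\le r$ exactly when a majority of the sets meet $N^r[v]$. A subset of $X$ with at least $2s$ vertices misses $S_i$ with probability at most $\exp(-2)<1/4$. A subset with at most $s/4$ vertices meets $S_i$ with probability at most $1/4$. Hoeffding's inequality and a union bound over $v$ and $r$ finish the proof.
\qed\end{proof}

In the second lemma, only the vertices \emph{strictly} inside a ball are assumed to be few. This matters because the outermost layer of $N^{\rho(v)}[v]$ may contain almost all of $X$.

\begin{lemma}\label{lem:extract}
Let $g:V\to\{0,\dots,n\}$ and $X\supseteq Z(g)$ be given. Suppose that, for every $v$, fewer than $2s$ vertices of $X$ are at distance less than $g(v)$ from $v$. Then $Z(g)$ can be computed in $\cO(sm)$ time.
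\end{lemma}
\begin{proof}
Replace $g(v)$ by $\min_u\{g(u)+d(u,v)\}$. This takes one BFS, in which each vertex $u$ is inserted at time $g(u)$. The set $Z(g)$ does not change, the hypothesis remains true, and now $|g(u)-g(v)|\le d(u,v)$ for all $u,v$. Let $Y$ be the set of vertices $v$ with $g(v)\le g(u)$ for all neighbors $u$. A vertex $v\notin Y$ has a neighbor $u$ with $g(u)=g(v)-1$, and then $N^{g(u)}[u]\subseteq N^{g(v)}[v]$. Therefore $Z(g)=\bigcap_{v\in Y}N^{g(v)}[v]$.

For $x\in X$, let $K(x)=\{u:d(x,u)<g(u)\}$. If $u\in K(x)$ and $u'$ is on a shortest path from $x$ to $u$, then
$$g(u')\ge g(u)-d(u,u')>d(x,u'),$$
so $u'\in K(x)$. Run a BFS from $x$ which scans the neighbors of a vertex $u$ only if the distance label of $u$ is less than $g(u)$. Labels are never smaller than true distances. By induction on the distance from $x$, this search scans exactly the vertices of $K(x)$ and labels them correctly.

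Let $v\in Y$. We claim that $d(x,v)\le g(v)$ if and only if $v$ receives a label of at most $g(v)$. The ``if'' part is clear, and so is the case $v=x$. Otherwise, suppose that $d(x,v)\le g(v)$, and let $u$ precede $v$ on a shortest path from $x$. Then $d(x,u)<g(v)\le g(u)$. So $u$ is scanned, and $v$ receives the label $d(x,v)$.

We can thus decide whether $x\in Z(g)$ by counting the vertices $v\in Y$ which receive a label of at most $g(v)$, and comparing with $|Y|$. This takes $\cO(1+vol(K(x)))$ time. Each vertex lies in fewer than $2s$ of the sets $K(x)$, so the total time is $\cO(sm)$.
\qed\end{proof}

\begin{theorem}\label{th:central}
There is a randomized algorithm which always returns a central vertex of its input graph. On a $k$-Helly graph, its expected running time is $\cO(m\sqrt{kn}\log^{3/2}n)$. The value of $k$ is not part of the input.
\end{theorem}
\begin{proof}
Assume first that $k$ is known, that $k\log^3n<n$, and that all calls to Lemmas~\ref{lem:test} and~\ref{lem:rho} succeed. Let $s=\lceil(kn\log^3n)^{1/2}\rceil$, and compute $rad(G)$ by Theorem~\ref{th:radius}. We maintain a function $f$ and a set $X$ such that
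\begin{equation}\label{eq:inv}
\emptyset\ne Z(f)\subseteq C(G)\cap X.
\end{equation}
Initially, $f$ is the constant $rad(G)$ and $X=V$. In each round, we compute $\rho$ for the current set $X$, put $g=\min\{f,\rho\}$, and test whether $Z(g)$ is empty.
\begin{itemize}
\item Suppose that $Z(g)\ne\emptyset$. Since $Z(g)\subseteq Z(f)\subseteq X$ and $g\le\rho$, Lemma~\ref{lem:extract} applies. We compute $Z(g)$ and return one of its vertices, which is central.
\item Suppose that $Z(g)=\emptyset$. Number the vertices $v_1,\dots,v_n$. Let $f_i$ agree with $g$ on $v_1,\dots,v_i$ and with $f$ elsewhere, so that $f_0=f$ and $f_n=g$. A binary search with $\cO(\log n)$ tests finds an index $i$ such that $Z(f_{i-1})\ne\emptyset$ and $Z(f_i)=\emptyset$. The ball $B=N^{g(v_i)}[v_i]$ is then disjoint from $Z(f_{i-1})$. Also $f_i\ne f_{i-1}$, so $g(v_i)=\rho(v_i)$ and $|B\cap X|>s/4$. We replace $f$ by $f_{i-1}$ and $X$ by $X\setminus B$. This preserves~\eqref{eq:inv}.
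\end{itemize}
The second case occurs at most $4n/s$ times. So the total time is
$$\cO\big((1+n/s)\,km\log^3n+sm\big)=\cO(m\sqrt{kn}\log^{3/2}n).$$
We abort the procedure if it exceeds this bound. On a $k$-Helly graph, it succeeds w.h.p.

To remove the assumptions, run this procedure with the guesses $k'=2,4,8,\dots$, as long as $k'\log^3n<n$. When a vertex $x$ is returned, compute $e(x)$ and apply Lemma~\ref{lem:test}, with parameter $k'$, to the constant function $e(x)-1$. If the answer is ``empty'', then $x$ is certainly central and we stop. If no guess succeeds, we run a BFS from every vertex.

The time bounds of the trials grow geometrically, so the whole algorithm takes $\cO(nm)$ time in the worst case. If there is no admissible guess $k'\ge k$, this is within the stated bound. Otherwise, the trials up to the first such guess take $\cO(m\sqrt{kn}\log^{3/2}n)$ time, and we go beyond it with probability at most $1/n$.
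\qed\end{proof}

\section{Diameter and center in graphs with Helly number three or four}\label{sec:hard}
In a Helly graph, the whole center can be recovered from one central vertex in subquadratic time~\cite{DDG21}. We show that this step meets a barrier as soon as the Helly number is three. An instance of {\sc Orthogonal Vectors} consists of two sets $A,B$ of $N$ vectors in $\{0,1\}^D$. The question is whether some $a\in A$ and $b\in B$ have no common coordinate equal to $1$.

\begin{theorem}\label{th:hard}
Let $\Pi$ be the problem of computing the diameter, the center, or the Wiener index.
\begin{itemize}
\item[(1)] Detecting a $4$-clique in an $N$-vertex graph reduces in $\cO(N^2)$ time to at most four instances of $\Pi$ on $2$-hyperbolic $3$-Helly graphs with $\cO(N^2)$ edges.
\item[(2)] {\sc Orthogonal Vectors} reduces in $\cO(ND)$ time to at most four instances of $\Pi$ on $2$-hyperbolic $4$-Helly graphs with $\cO(ND)$ edges.
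\end{itemize}
\end{theorem}

\begin{corollary}
Let $0<\varepsilon\le1/2$. An $\cO(m^{2-\varepsilon})$-time algorithm for $\Pi$ on $4$-Helly graphs would solve {\sc Orthogonal Vectors} in $\cO((ND)^{2-\varepsilon})$ time. On $3$-Helly graphs, a combinatorial $\cO(m^{2-\varepsilon})$-time algorithm would detect $4$-cliques combinatorially in $\cO(N^{4-2\varepsilon})$ time, and any $\cO(m^{3/2-\varepsilon})$-time algorithm would detect them in $\cO(N^{3-2\varepsilon})$ time.
\end{corollary}

Here ``combinatorial'' has its usual informal meaning, which excludes fast matrix multiplication and similar algebraic methods. We know of no algorithm achieving any of these three conclusions.

Both reductions use one construction. A \emph{layered graph} $H$ has its vertices partitioned into layers $V_0,\dots,V_L$, where $L\ge2$ and empty layers are allowed. Each layer is a clique or an independent set, and every other edge joins consecutive layers. A path is \emph{monotone} if it has at most one vertex in each layer. For $x\notin V_j$, let $M_j(x)$ be the set of vertices of $V_j$ joined to $x$ by a monotone path.

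We call $H$ \emph{$k$-thin} if the following holds for every $0<j<L$. Whenever $X\subseteq\bigcup_{i<j}V_i$ and $Y\subseteq\bigcup_{i>j}V_i$ are nonempty and $\bigcap_{x\in X\cup Y}M_j(x)=\emptyset$, this intersection is already empty for some nonempty $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|+|Y'|\le k$.

For $T\ge L$, the graph $G_T(H)$ is obtained from $H$ by adding a path $h_1h_2\cdots h_T$ of \emph{hubs}, and joining $h_i$ to all of $V_{i-1}\cup V_i$. Here $V_i=\emptyset$ for $i>L$. Give the vertices of $V_i$ the \emph{height} $i$, and give $h_i$ the height $i-\frac12$. An edge changes the height by at most $1$, and by exactly $\frac12$ if it joins a hub to a layer. This, together with the paths through the hubs, gives $d(h_i,h_j)=|i-j|$ and, for $x\in V_i$,
\begin{equation}\label{eq:dist}
d(x,h_j)=\begin{cases}j-i&\text{if }j>i,\\ i-j+1&\text{if }j\le i,\end{cases}
\qquad
d(x,y)=|i-j|+\one(y\notin M_j(x))\quad\text{for }y\in V_j,\ j\ne i.
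\end{equation}
Two vertices of one layer are at distance at most $2$. So every distance exceeds the difference of heights by a number between $0$ and $2$. For four points on a line, the two largest distance sums are equal. In $G_T(H)$ they therefore differ by at most $4$, that is, $G_T(H)$ is $2$-hyperbolic.

\begin{lemma}\label{lem:thin}
Let $H$ be $k$-thin. Suppose that $k\ge4$, or that $k=3$ and $V_1,\dots,V_{L-1}$ are cliques. Then $G_T(H)$ is $k$-Helly.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be a family of balls with empty intersection. We may assume that its members pairwise intersect. Then none has radius $0$, so each contains a nonempty interval of hubs. These intervals have no common hub, and so two of them are disjoint. Let $h_j$ be the last hub of the earlier one. Call a ball of $\mathcal F$ \emph{left} if all its hubs have index at most $j$, \emph{right} if all have index at least $j+1$, and \emph{middle} otherwise. There is at least one left ball and one right ball.

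By~\eqref{eq:dist}, a left ball is either $N^r[h_i]$ with $r\le j-i$, or $N^r[x]$ with $x\in V_i$ and $1\le r\le j-i$. Its vertices have height at most $j$. If it meets $V_j$, then it is of the second kind with $r=j-i$, and its intersection with $V_j$ is $M_j(x)$. Likewise, the vertices of a right ball have height at least $j$, and its intersection with $V_j$ is empty or equal to $M_j(y)$, where its center $y$ is in a later layer. Hence a left ball and a right ball can meet only in $V_j$. Since they do meet, every left or right ball meets $V_j$, and $0<j<L$.

A middle ball contains $h_j$ and $h_{j+1}$. If its center $x$ is not in $V_j$, then it contains all of $V_j$, because~\eqref{eq:dist} gives $d(x,y)\le\max\{d(x,h_j),d(x,h_{j+1})\}$ for $y\in V_j$. So the only middle balls which do not contain $V_j$ are of the form $N[z]$ with $z\in V_j$, where $V_j$ is not a clique. Call them \emph{small}. A small ball meets $V_j$ in its center alone. There are three cases.
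\begin{itemize}
\item There are two distinct small balls. Then $k\ge4$. These two balls, one left ball and one right ball have no common vertex.
\item There is exactly one small ball $N[z]$. Some ball of $\mathcal F$ misses $z$, and it must be left or right. This ball, a ball of the opposite kind and $N[z]$ have no common vertex.
\item There is no small ball. Then no vertex of $V_j$ lies in all the left and right balls. Since $H$ is $k$-thin, the same is true for at most $k$ of them, among which both kinds occur. These balls have no common vertex. \qed
\end{itemize}
\end{proof}

Suppose that $V_0$ and $V_L$ are nonempty. Call $H$ \emph{linked} if $M_L(x)=V_L$ for all $x\in V_0$.

\begin{lemma}\label{lem:linked}
Whether $H$ is linked can be decided in linear time from any one of the following:
\begin{itemize}
\item[(1)] the diameter of $G_L(H)$;
\item[(2)] the center of $G_{2L}(H)$;
\item[(3)] the Wiener indices of the four graphs $G_L(H')$, where $H'$ is obtained from $H$ by emptying none, one or both of the layers $V_0$ and $V_L$.
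\end{itemize}
\end{lemma}
\begin{proof}
In $G_L(H)$, every distance is at most $L$, except between $x\in V_0$ and $y\in V_L\setminus M_L(x)$, where it is $L+1$. This gives (1).

In $G_{2L}(H)$, the hub $h_{2L}$ is at distance $2L$ from $V_0$, and $e(h_L)=L$. So the radius is $L$. A vertex $y\in V_L$ is within distance $L$ of every vertex outside $V_0$. Hence $H$ is linked if and only if the center contains $V_L$. This gives (2).

By~\eqref{eq:dist}, emptying $V_0$ or $V_L$ does not change the distances between the remaining vertices. Inclusion--exclusion on the four Wiener indices therefore gives $\sum_{x\in V_0,\,y\in V_L}d(x,y)$. This sum equals $L|V_0||V_L|$ exactly when $H$ is linked.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:hard}]
Emptying $V_0$ or $V_L$ preserves the hypotheses of Lemma~\ref{lem:thin}. By Lemma~\ref{lem:linked}, it suffices in each case to build a layered graph of the stated size which satisfies these hypotheses, and which is linked exactly when the instance has no solution.

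\smallskip
(1) Let $J$ be a graph with $N$ vertices and at least one edge. Take $L=3$ and four copies $v^1,\dots,v^4$ of each vertex $v$ of $J$. The layer $V_1$ is a clique on all the copies $v^1,v^2$, and $V_2$ is a clique on all the copies $v^3,v^4$. A copy of $u$ in $V_1$ is joined to a copy of $v$ in $V_2$ if $uv$ is \emph{not} an edge of $J$; this includes the case $u=v$. For each ordered pair $(u,v)$ of adjacent vertices of $J$, the independent set $V_0$ has a vertex joined to $u^1$ and $v^2$, and the independent set $V_3$ has a vertex joined to $u^3$ and $v^4$. The size is $\cO(N^2)$. No monotone path joins $(u,v)\in V_0$ to $(u',v')\in V_3$ exactly when $u,v,u',v'$ form a $4$-clique of $J$.

We check that this graph is $3$-thin. By symmetry, let $j=1$, and let $X$ and $Y$ be as in the definition. The sets $M_1(x)$, $x\in X$, are distinct edges of a bipartite graph, whose sides are the first and the second copies. If there is only one, keep it, and for each of its two ends keep a vertex $y\in Y$ such that $M_1(y)$ misses that end. If two of these edges are disjoint, keep them and any $y\in Y$. Otherwise, as a bipartite graph has no triangle, they form a star with at least two edges. Keep two of its edges, and a vertex $y\in Y$ such that $M_1(y)$ misses the center of the star. In each case at most three sets are kept, and their intersection is empty.

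\smallskip
(2) Take $L=D+1$, with all layers independent. Subscripts indicate layers. For each $a\in A$ take a path $a_0a_1\cdots a_D$, and for each $b\in B$ take a path $b_1b_2\cdots b_{D+1}$. For $1\le j\le D$, add a vertex $u_j$. Join it to $a_{j-1}$ if coordinate $j$ of $a$ is $1$, and to $b_{j+1}$ if coordinate $j$ of $b$ is $1$. This is the standard reduction~\cite{RoV13}, except that each coordinate is tested in a layer of its own. The size is $\cO(ND)$. A monotone path from $a_0$ to $b_{D+1}$ exists exactly when $a$ and $b$ are not orthogonal.

We check that this graph is $4$-thin. Let $j$, $X$ and $Y$ be as in the definition. Choose $x\in X$ and $y\in Y$ so that at least one of $M_j(x)$ and $M_j(y)$ misses $u_j$. A monotone path from $a_j$ to an earlier layer must follow the path of $a$. So $M_j(x)$ contains at most one vertex of the form $a_j$. Symmetrically, $M_j(y)$ contains at most one vertex of the form $b_j$. Hence $|M_j(x)\cap M_j(y)|\le2$. Each vertex of this intersection is missed by $M_j(z)$ for some $z\in X\cup Y$. Adding these vertices $z$ to $x$ and $y$ gives at most four sets with empty intersection.
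\qed\end{proof}

\end{document}
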